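\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\cE}{\mathcal E}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}

\title{Two steps at a time: The sharp order of surprise probabilities for random walks on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau_y$ be the hitting time of a vertex $y$ by simple random walk on a graph with $n$ vertices. Norris, Peres and Zhai proved that $\Pr_x[\tau_y=t]\le 4e(\log n)/t$, and left open whether $\log n$ can be replaced by $\sqrt{\log n}$. We determine the largest possible value of $\Pr_x[\tau_y=t]$, up to absolute constants, for all $t\le n^3$. It is of order $\sqrt{\log(2n^3/t)}/t$ when $t\ge\log n$, and of order $\min\{1,n^{1/(2t)}/\sqrt t\}$ when $t\le\log n$. In particular, the bound $C\sqrt{\log n}/t$ holds for all $t\ge \log n$.

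The proof rests on an estimate for the two-step differences $P^{t+2}-P^t$ of an arbitrary reversible chain. Hermon and Peres controlled these differences at typical states by means of Stein's maximal inequality. We obtain the optimal control at atypical states. This also gives a sub-Gaussian form of Stein's inequality and a general lower bound on the width of cutoff windows.
\end{abstract}

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a Markov chain on a finite set $\Omega$, with transition matrix $P$ and a stationary distribution $\pi$ of full support. The chain $(\Omega,P,\pi)$ is \textbf{\emph{reversible}} if $Q(y,z):=\pi(y)P(y,z)$ is symmetric in $y$ and $z$. No laziness or aperiodicity is assumed unless we say so. We write $\Pr_\mu$ for the law of the chain with $X_0\sim\mu$, and $\Pr_x$ when $X_0=x$. The norm $\|\cdot\|_2$ is that of $L^2(\pi)$, and $\|\mu/\pi\|_\infty:=\max_x\mu(x)/\pi(x)$. The letters $c,C$ denote positive absolute constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

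The \textbf{\emph{hitting time}} of $A\subset\Omega$ is $\tau_A:=\min\{t\ge0:X_t\in A\}$, and $\tau_y:=\tau_{\{y\}}$. Norris, Peres and Zhai \cite{NPZ} call a first visit at a late time a \textbf{\emph{surprise}}, and ask how likely it can be to occur at one prescribed time. For random walks on graphs the quantity in question is
\[
\sigma(n,t):=\max \Pr_x[\tau_y=t],
\]
where the maximum is over simple random walks on connected simple graphs with at most $n$ vertices, and over all vertices $x,y$. They proved that $\sigma(n,t)\le 4e(\log n)/t$, and gave examples in which the probability is of order $\sqrt{\log n}/t$. This left the following problem.

\begin{question}[\cite{NPZ}]
What is the correct order of $\sigma(n,t)$? In particular, is $\sigma(n,t)\le C\sqrt{\log n}/t$?
\end{question}

Our main result answers the question.

\begin{theorem}\label{thm:graphs}
For all integers $n\ge3$ and $1\le t\le n^3$,
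\begin{equation}\label{eq:main}
\sigma(n,t)\asymp
\begin{cases}
\min\left\{1,\ n^{1/(2t)}/\sqrt t\right\} & \text{if } t\le\log n,\\[4pt]
\sqrt{\log(2n^3/t)}\,\big/\,t & \text{if } t\ge\log n.
\end{cases}
\end{equation}
Moreover, $\sigma(n,t)\le C\sqrt{\log n}/t$ for every $t\ge\log n$.
\end{theorem}

\begin{remark}
By \eqref{eq:main}, the ratio $t\sigma(n,t)/\sqrt{\log n}$ tends to infinity precisely when $\sqrt{\log n}\ll t\ll\log n$. The two terms in the first line of \eqref{eq:main} are equal when $t^t=n$, and so $\sup_t t\sigma(n,t)\asymp\log n/\log\log n$ for large $n$. Expected hitting times on $n$ vertices are at most $n^3$, so beyond the range of the theorem $\sigma(n,t)$ decays exponentially in $t/n^3$.
\end{remark}

The upper bounds come from a result about all reversible chains. For $\Theta\ge2$ and $t\ge1$, let
\[
\Phi(\Theta,t):=\sqrt{\frac{\Theta^{1/t}-1}{t}}.
\]
This function is decreasing in $t$ and satisfies
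\begin{equation}\label{eq:Phi}
\frac{\sqrt{\log\Theta}}{t}\le\Phi(\Theta,t)\le\frac{\Theta^{1/(2t)}}{\sqrt t},
\qquad
\Phi(\Theta,t)\le \frac{C\sqrt{\log\Theta}}{t}\quad\text{if }\log\Theta\le3t.
\end{equation}

\begin{theorem}\label{thm:hit}
Let $(\Omega,P,\pi)$ be a finite reversible chain. For every distribution $\mu$, every $A\subset\Omega$ and every $t\ge1$,
\[
\Pr_\mu[\tau_A=t]\le C\,\Phi(\Theta,t),\qquad\text{where }\ \Theta:=2+\|\mu/\pi\|_\infty\min\{1,t\pi(A)\}.
\]
\end{theorem}

\begin{remark}
For $\mu=\delta_x$ and $A=\{y\}$ we have $\Theta\le2+t\pi(y)/\pi(x)$, which does not involve the size of $\Omega$. Hence on every graph of maximal degree $\Delta$, finite or infinite,
\[
\Pr_x[\tau_y=t]\le C_\Delta\sqrt{\log(2t)}/t .
\]
For an infinite graph, apply the theorem to the ball of radius $t$ around $x$.
\end{remark}

The starting point of the proof is the \textbf{\emph{two-step difference}}
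\[
D_tf:=P^{t+2}f-P^tf .
\]
In their solution of a problem of Aldous and Fill, Hermon and Peres \cite{HP} exploited the fact that for a reversible chain $D_tf$ is of order $1/t$ at most states, simultaneously for all $t$, however close the chain is to being periodic. More precisely, Stein's maximal inequalities \cite{Stein}, applied to $P^2$, give
\begin{equation}\label{eq:Stein}
\Big\|\sup_{t\ge0}|P^tf|\Big\|_2\le C\|f\|_2,\qquad
\Big\|\sup_{t\ge0}(t+1)|D_tf|\Big\|_2^2\le C\,\Var_\pi f
\end{equation}
(see \cite[\S2]{HP} for the second inequality in this form).

The probability $\Pr_x[t<\tau_A\le t+2]$ is a two-step difference for an auxiliary reversible chain (\S\ref{s:upper}). Thus \eqref{eq:Stein} bounds it by $C/(t\sqrt{\pi(x)})$. The dependence on $t$ is right, but the dependence on $\pi(x)$ is far too weak. To repair it one needs the true tail of the maximal function, which turns out to be Gaussian.

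\begin{theorem}\label{thm:max}
Let $(\Omega,P,\pi)$ be a finite reversible chain, and let $\|f\|_\infty\le1$. For every $\lambda\ge1$,
\[
\pi\Big(\sup_{t\ge\lambda^2}t|D_tf|>\lambda\Big)\le Ce^{-c\lambda^2}\,\Var_\pi f .
\]
\end{theorem}

\begin{remark}
When $\lambda$ is a large multiple of $\sqrt{\log(2/\pi(x))}$, the exceptional set in Theorem~\ref{thm:max} is too small to contain $x$. This is the source of the factor $\sqrt{\log n}$. The lower bounds in Theorem~\ref{thm:graphs} therefore show that the power of $\lambda$ in the exponent cannot be increased, and that the supremum cannot be extended to all $t$.
\end{remark}

Theorems \ref{thm:hit} and \ref{thm:max} are both deduced from the next proposition. Define
\[
\cE(f):=\|f\|_2^2-\|Pf\|_2^2,\qquad
V_t(f):=\sum_{r=0}^t\cE(P^rf)=\|f\|_2^2-\|P^{t+1}f\|_2^2 .
\]

\begin{proposition}\label{prop:main}
Let $(\Omega,P,\pi)$ be a finite reversible chain, $\mu$ a distribution on $\Omega$, $\|f\|_\infty\le1$ and $t\ge1$. If $\Theta\ge2$ and $\Theta\ge\|\mu/\pi\|_\infty V_t(f)$, then
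\[
\Big|\sum_x\mu(x)D_tf(x)\Big|\le C_0\,\Phi(\Theta,t),\qquad\text{where } C_0:=220.
\]
\end{proposition}

Our last application limits how abruptly a reversible chain can mix. Let
\[
d(t):=\max_x\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}},\qquad
\tmix(\varepsilon):=\min\{t:d(t)\le\varepsilon\},\qquad
\pi_*:=\min_x\pi(x).
\]

\begin{corollary}\label{cor:window}
Let $(\Omega,P,\pi)$ be a finite irreducible aperiodic reversible chain and let $0<\varepsilon<1/2$. If $t:=\tmix(1-\varepsilon)-1\ge1$, then
\[
\tmix(\varepsilon)-\tmix(1-\varepsilon)+2\ \ge\ \frac{c(1-2\varepsilon)}{\Phi(1/\pi_*,t)} .
\]
For simple random walk on an $n$-vertex graph with $t\ge\log n$, the right-hand side is at least $c(1-2\varepsilon)\,t/\sqrt{\log n}$.
\end{corollary}

\begin{remark}
For lazy chains the cutoff window is known to be at least of order $\sqrt{\tmix}$ \cite{CS}. Corollary~\ref{cor:window} is stronger once $\tmix\gg\log(1/\pi_*)$, and it does not need laziness. It is attained on random regular graphs of fixed degree, where the mixing time is of order $\log n$ and the window is of order $\sqrt{\log n}$ \cite{LS}.
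\end{remark}

\subsection{Related work}

The closest earlier work is \cite{NPZ}. Its bound for graphs is derived from the estimate $\sum_y\sup_tP^t(x,y)=O(\log n)$, which rests on Starr's maximal inequality \cite{Starr}. Its lower bound comes from a biased passage through about $\log n$ slow stages, and our examples use the same principle. Gurel-Gurevich and Nachmias \cite{GN} proved related non-concentration estimates for return times.

Chiclana \cite{Ch} proved the variance bound $\Var_x\tau_y+\E_x\tau_y\ge(\E_x\tau_y)^2/(1+\log n)$. He also constructed graphs of large degree whose hitting times have large mean and bounded variance, so that the bound $C\sqrt{\log n}/t$ cannot hold for every $t$. We do not claim that negative statement as new. A variance bound does not control the probability of a single time, and to our knowledge the upper bounds in Theorem~\ref{thm:graphs} were not known.

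In continuous time, a bound of order $\sqrt{\log(2/\pi(x))}/t$ on the time derivative of the semigroup can be extracted from the sector of analyticity on $L^p$ found by Liskevich and Perelmuter \cite{LP}. It can also be read from the thermodynamic uncertainty relations of statistical physics \cite{BS,DS,LGU}. We borrow from that literature the idea of bounding a time derivative by the entropy dissipated along the trajectory. The shape of $\Phi$ is that of the discrete-time relation of Proesmans and Van den Broeck \cite{PV} for currents in a stationary state. The difficulty in our setting is that the chain starts far from stationarity and may have no holding probability. As the first line of \eqref{eq:main} shows, the continuous-time bound is then false in general.

From \cite{HP} we take the use of two-step differences and, for Theorem~\ref{thm:max}, of Stein's inequality. Our argument also resembles theirs in proving an estimate at a random time before removing the randomness. Here the random time is a stopping time for a clock which advances only to the extent that the steps of the chain can be reversed.

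The descriptions above of works other than \cite{HP} are given from memory. No proof below depends on them. Apart from textbook facts \cite{LPW}, the only outside result we use is \eqref{eq:Stein}.

\section{A square function inequality}\label{s:square}

Behind \eqref{eq:Stein} lies an $L^2(\pi)$ estimate for the differences $D_tf$. In this section we prove an estimate of this kind for a chain which is not started from $\pi$.

Fix $t\ge1$, a function $f$ with $\|f\|_\infty\le1$, and a distribution $\mu$. In this section and the next we assume that $\mu$ has full support. The general case follows by replacing $\mu$ with $(1-\delta)\mu+\delta\pi$, which does not increase $\|\mu/\pi\|_\infty$, and letting $\delta\to0$. Expectations are taken under $\Pr_\mu$.

Let $h_s(y):=\Pr_\mu[X_s=y]/\pi(y)>0$. Reversibility gives $h_{s+1}=Ph_s$. In particular $\|h_s\|_\infty\le\|h_0\|_\infty=\|\mu/\pi\|_\infty$. Also,
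\[
\Pr_\mu[X_s=y,X_{s+1}=z]=Q(y,z)h_s(y).
\]
We use the two martingales
\[
M_s:=P^{t+2-s}f(X_s)\quad(0\le s\le t+2),\qquad G_s:=D_{t-s}f(X_s)\quad(0\le s\le t).
\]
The increments of the first are $M_{s+1}-M_s=m_s(X_s,X_{s+1})$, where
\[
m_s(y,z):=P^{t+1-s}f(z)-P^{t+2-s}f(y).
\]
They are centered and orthogonal. Hence
\begin{equation}\label{eq:centered}
\sum_{y,z}Q(y,z)h_s(y)m_s(y,z)=0,
\end{equation}
and the numbers $q_s:=\sum_{y,z}Q(y,z)h_s(y)m_s(y,z)^2$ satisfy
\begin{equation}\label{eq:q}
\sum_{s=0}^{t+1}q_s\le\E M_{t+2}^2\le1 .
\end{equation}
The basic observation is that a two-step difference is the change of $M$ along a step followed by its reversal:
\begin{equation}\label{eq:backtrack}
m_s(y,z)+m_{s+1}(z,y)=-D_{t-s}f(y)\qquad\text{for all }y,z\in\Omega,\ 0\le s\le t .
\end{equation}

\begin{lemma}\label{lem:square}
If $\Theta\ge1$ and $\Theta\ge\|\mu/\pi\|_\infty\cE(f)$, then
\[
\sum_x\mu(x)\big(D_tf(x)\big)^2\le\frac{65\,\Theta^{1/t}}{t}.
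\]
\end{lemma}

\begin{proof}
The left-hand side is $\E G_0^2$. For $0\le s<t$ and $0\le k\le t$, define
\[
w_s:=\min\Big\{1,\frac{h_{s+1}(X_{s+1})}{h_s(X_s)}\Big\},\qquad W_k:=\sum_{s<k}w_s .
\]
By \eqref{eq:backtrack} and the symmetry of $Q$,
\[
\E[w_sG_s^2]=\sum_{y,z}Q(y,z)\min\{h_s(y),h_{s+1}(z)\}\big(D_{t-s}f(y)\big)^2\le2q_s+2q_{s+1}.
\]
Thus $\sum_{s<t}\E[w_sG_s^2]\le4$ by \eqref{eq:q}. We also have $\sum_{s<t}\E(G_{s+1}-G_s)^2\le\E G_t^2\le4$. As $w_s\le1$, these two bounds give
\begin{equation}\label{eq:sq}
\E\sum_{s<t}w_sG_{s+1}^2\le16 .
\end{equation}

We now read \eqref{eq:sq} as a bound at random times. For $a>0$, let $\kappa_a$ be the first $k$ with $W_k\ge a$, and let $\kappa_a:=t$ if there is no such $k$. This is a stopping time, and $\kappa_a=s+1$ when $W_s<a\le W_{s+1}$. Therefore
\[
\int_0^{W_t}G_{\kappa_a}^2\,da=\sum_{s<t}w_sG_{s+1}^2 .
\]
Since $G^2$ is a submartingale, $\E G_0^2\le\E G_{\kappa_a}^2$ for each $a$. Integrating over $a\in(0,N]$ and using \eqref{eq:sq}, we get for every $N>0$ that
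\begin{equation}\label{eq:clock}
\E G_0^2\le\frac{16}{N}+\E\big[G_t^2\,;\,W_t<N\big].
\end{equation}

It remains to show that the clock $W$ is rarely slow. By reversibility, the path $(x_0,\dots,x_t)$ has probability $h_0(x_0)\pi(x_t)\prod_{s<t}P(x_{s+1},x_s)$. Using $1/w_s\le1+h_s(X_s)/h_{s+1}(X_{s+1})$, we obtain
\[
\E\Big[G_t^2\prod_{s<t}\frac1{w_s}\Big]
\le\|h_0\|_\infty\sum_{x_0,\dots,x_t}\pi(x_t)\big(D_0f(x_t)\big)^2\prod_{s<t}P(x_{s+1},x_s)\Big(1+\frac{h_s(x_s)}{h_{s+1}(x_{s+1})}\Big).
\]
Sum over $x_0$, then over $x_1$, and so on up to $x_{t-1}$. Since $Ph_s=h_{s+1}$, each summation contributes a factor of exactly $2$. The spectrum of $I-P^2$ lies in $[0,1]$, so $\|D_0f\|_2^2\le\langle(I-P^2)f,f\rangle_\pi=\cE(f)$. Hence
\[
\E\Big[G_t^2\prod_{s<t}\frac1{w_s}\Big]\le2^t\|h_0\|_\infty\cE(f)\le2^t\Theta .
\]
On the event $\{W_t<N\}$, the inequality of arithmetic and geometric means gives $\prod_{s<t}w_s\le(N/t)^t$. So the last term in \eqref{eq:clock} is at most $(2N/t)^t\Theta$. Taking $N:=\frac t4\Theta^{-1/t}$ yields
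\[
\E G_0^2\le\frac{64\,\Theta^{1/t}}{t}+2^{-t}\le\frac{65\,\Theta^{1/t}}{t}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:main}}

We keep the notation of \S\ref{s:square}, so the quantity to be bounded is $|\E G_0|$. Since $\cE(f)\le V_t(f)$, Lemma~\ref{lem:square} applies with the given $\Theta$.

If $t<\log\Theta$, then $\Theta^{1/t}\le2(\Theta^{1/t}-1)$, and the lemma gives $|\E G_0|\le\sqrt{130}\,\Phi(\Theta,t)$.

Assume from now on that $t\ge\log\Theta$, and put $k:=\lceil t/2\rceil$. For $0\le s<k$ we have $t-s\ge t/2$. Applying Lemma~\ref{lem:square} at time $t-s$ to the distribution $\mu P^s$, we get $\E G_s^2\le130e^2/t$. Hence
\begin{equation}\label{eq:sumG}
\sum_{s<k}\E G_s^2\le130e^2 .
\end{equation}

Next we use cancellation. By \eqref{eq:backtrack} and \eqref{eq:centered},
\[
\E G_0=\E G_s=\sum_{y,z}Q(y,z)h_s(y)D_{t-s}f(y)=-\sum_{y,z}Q(y,z)h_s(y)m_{s+1}(z,y).
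\]
Equation \eqref{eq:centered} at time $s+1$ states that $\sum_{y,z}Q(y,z)h_{s+1}(z)m_{s+1}(z,y)=0$. Adding this to the last display gives
\begin{equation}\label{eq:identity}
\E G_0=\sum_{y,z}Q(y,z)\big(h_{s+1}(z)-h_s(y)\big)m_{s+1}(z,y).
\end{equation}
Abbreviate $a:=h_s(y)$, $b:=h_{s+1}(z)$ and $m:=m_{s+1}(z,y)$. Write $\langle\cdot\rangle$ for the sum over $0\le s<k$ and $y,z\in\Omega$ with weights $Q(y,z)$. Sum \eqref{eq:identity} over $s<k$. For any $\alpha\in(0,1]$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
k\,|\E G_0|\le\big\langle(a-b)^2(a+b)^{\alpha-1}\big\rangle^{1/2}\,\big\langle(a+b)m^2\big\rangle^{(1-\alpha)/2}\,\big\langle m^2\big\rangle^{\alpha/2}.
\end{equation}
We bound the three factors in turn.

\emph{First factor.} By Taylor's theorem, and since $\alpha-1\le0$,
\[
a^{1+\alpha}-b^{1+\alpha}-(1+\alpha)b^\alpha(a-b)\ge\frac\alpha2(a+b)^{\alpha-1}(a-b)^2 .
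\]
For fixed $s$ and $z$ we have $\sum_yQ(y,z)(a-b)=\pi(z)\big(Ph_s(z)-h_{s+1}(z)\big)=0$. So the linear term vanishes on summation, and the remaining terms telescope in $s$:
\[
\big\langle(a-b)^2(a+b)^{\alpha-1}\big\rangle\le\frac2\alpha\sum_{s<k}\big(\E_\pi h_s^{1+\alpha}-\E_\pi h_{s+1}^{1+\alpha}\big)\le\frac2\alpha\E_\pi h_0^{1+\alpha}\le\frac2\alpha\|h_0\|_\infty^\alpha .
\]

\emph{Second factor.} By \eqref{eq:q}, $\langle bm^2\rangle=\sum_{s<k}q_{s+1}\le1$. By \eqref{eq:backtrack}, \eqref{eq:q} and \eqref{eq:sumG},
\[
\langle am^2\rangle\le2\sum_{s<k}q_s+2\sum_{s<k}\E G_s^2\le2+260e^2 .
\]
Thus $\langle(a+b)m^2\rangle\le2000$.

\emph{Third factor.} With $u:=P^{t-s}f$ we have $m=u(y)-Pu(z)$, and so $\sum_{y,z}Q(y,z)m^2=\cE(u)$. Thus $\langle m^2\rangle\le V_t(f)$.

Substituting these bounds into \eqref{eq:holder} and using $\|h_0\|_\infty V_t(f)\le\Theta$, we find that
\[
\frac t2\,|\E G_0|\le\sqrt{4000/\alpha}\ \Theta^{\alpha/2}.
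\]
Take $\alpha:=\log2/\log\Theta\in(0,1]$. Then $|\E G_0|\le220\sqrt{\log\Theta}/t$, which is at most $220\,\Phi(\Theta,t)$ by \eqref{eq:Phi}.\qed

\section{Upper bounds for hitting and mixing}\label{s:upper}

\emph{Proof of Theorem \ref{thm:hit}.}
We may assume that $\Phi(\Theta,t)<1$. This forces $t\ge2$ and $\Theta^{1/t}\le t+1$.

Attach to the chain a sign, which is resampled at every step that starts or ends in $A$. That is, on $\Omega\times\{\pm1\}$ define
\[
\widetilde P\big((y,i),(z,j)\big):=
\begin{cases}
P(y,z)1_{i=j}&\text{if }y,z\notin A,\\
P(y,z)/2&\text{otherwise.}
\end{cases}
\]
This chain is reversible with respect to $\widetilde\pi(y,i):=\pi(y)/2$. Let $f(y,i):=i\,1_{y\notin A}$. A resampled sign has mean zero given the path in $\Omega$, so
\[
\widetilde P^rf(y,i)=i\,\Pr_y[\tau_A>r]\qquad\text{for all }r\ge0 .
\]
Consequently $D_{t-1}f(y,1)=-\Pr_y[\tau_A\in\{t,t+1\}]$, and
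\[
V_{t-1}(f)=\sum_{y\notin A}\pi(y)\big(1-\Pr_y[\tau_A>t]^2\big)\le\min\big\{1,\,2\Pr_\pi[1\le\tau_A\le t]\big\}\le\min\{1,2t\pi(A)\}.
\]
The distribution $\mu\otimes\delta_1$ has density at most $2\|\mu/\pi\|_\infty$ with respect to $\widetilde\pi$. Proposition~\ref{prop:main} therefore gives
\[
\Pr_\mu[\tau_A=t]\le C_0\,\Phi(4\Theta,t-1).
\]
To compare this with $\Phi(\Theta,t)$, put $z:=(\log\Theta)/t$ and $z':=\log(4\Theta)/(t-1)$. Then $z'\le6z$, and
\[
z'-z=\frac{\log4+z}{t-1}\le\frac{\log(4t+4)}{t-1}\le3 .
\]
Use the first bound when $z\le1$ and the second when $z\ge1$. In both cases $e^{z'}-1\le e^6(e^z-1)$. Hence $\Phi(4\Theta,t-1)\le C\,\Phi(\Theta,t)$.\qed

\medskip
\noindent\emph{Proof of the upper bounds in Theorem \ref{thm:graphs}.}
On a connected graph with at most $n$ vertices, $\pi(y)/\pi(x)\le n$ and $1/\pi(x)\le n^2$. So Theorem~\ref{thm:hit}, applied with $\mu=\delta_x$ and $A=\{y\}$, has $\Theta\le\min\{2tn,n^3\}$. By \eqref{eq:Phi},
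\[
\sigma(n,t)\le \frac{Cn^{1/(2t)}}{\sqrt t}\quad\text{for all }t\ge1,\qquad
\sigma(n,t)\le\frac{C\sqrt{\log n}}{t}\quad\text{for all }t\ge\log n .
\]
This proves the last assertion of the theorem, and the upper bound in \eqref{eq:main} for $t\le n^2$.

Now let $n^2\le t\le n^3$. Choose an even $s\in[t/4,t/2]$ and put $\mu:=P^s(x,\cdot)$. By the Markov property, $\Pr_x[\tau_y=t]\le\Pr_\mu[\tau_y=t-s]$. We claim that
\begin{equation}\label{eq:heat}
\|\mu/\pi\|_\infty\le4+8n^3/s .
\end{equation}
Since $s$ is even, the Cauchy--Schwarz inequality gives $\|\mu/\pi\|_\infty\le\max_vP^s(v,v)/\pi(v)$. All expected hitting times are at most $n^3$ by the commute time identity. So the stationary walk hits $v$ by time $2n^3$ with probability at least $1/2$. Count its visits to $v$ up to time $2n^3+s$, and recall that $P^{2r}(v,v)$ is non-increasing in $r$. This gives
\[
(2n^3+s+1)\pi(v)\ge\frac12\sum_{r=0}^sP^r(v,v)\ge\frac{s+2}4P^s(v,v),
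\]
and \eqref{eq:heat} follows.

We can thus apply Theorem~\ref{thm:hit} to $\mu$ at time $t-s\ge n^2/2$, with $\Theta\le38n^3/t\le38n$. By \eqref{eq:Phi}, the resulting bound is at most $C\sqrt{\log(2n^3/t)}/t$.\qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor:window}.}
Apply Proposition~\ref{prop:main} with $\mu=\delta_x$ and $\Theta=1/\pi_*\ge2$, noting that $V_s(f)\le1$, and maximize over $f$. For every $s\ge t$ we obtain
\[
d(s)-d(s+2)\le\max_x\|P^s(x,\cdot)-P^{s+2}(x,\cdot)\|_{\mathrm{TV}}\le\tfrac12C_0\,\Phi(1/\pi_*,t).
\]
Let $w:=\tmix(\varepsilon)-\tmix(1-\varepsilon)$ and $j:=\lceil(w+1)/2\rceil\le(w+2)/2$. Then $d(t)>1-\varepsilon$ and $d(t+2j)\le\varepsilon$. Hence $1-2\varepsilon\le\frac14C_0(w+2)\Phi(1/\pi_*,t)$. The statement about graphs follows from $\pi_*\ge n^{-2}$ and \eqref{eq:Phi}.\qed

\section{Proof of Theorem \ref{thm:max}}

For $\lambda<8C_0$ the theorem follows from \eqref{eq:Stein} and Chebyshev's inequality. Assume that $\lambda\ge8C_0$.

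We first treat a single time. If $\|g\|_\infty\le1$, $T\ge1$ and $u\ge C_0$, then
\begin{equation}\label{eq:level}
\pi\big(T|D_Tg|>u\big)\le2V_T(g)\Big(1+\frac{u^2}{C_0^2T}\Big)^{-T}.
\end{equation}
Indeed, suppose that $B:=\{TD_Tg>u\}$ is non-empty. Apply Proposition~\ref{prop:main} with $\mu=\pi(\cdot\mid B)$ and $\Theta=\max\{2,V_T(g)/\pi(B)\}$. It gives $u/T<C_0\Phi(\Theta,T)$, that is,
\[
\Theta>\Big(1+\frac{u^2}{C_0^2T}\Big)^T\ge2 .
\]
Hence $\Theta=V_T(g)/\pi(B)$, and this bounds $\pi(B)$. The same argument applies to $-g$, which proves \eqref{eq:level}.

Let $T$ range over the powers of $2$ with $4T>\lambda^2$. The intervals $[2T,4T)$ cover all $t\ge\lambda^2$. Put
\[
\rho:=\lambda/8,\qquad F_T:=\big(T|D_{2T}f|-\rho\big)_+,\qquad v_T:=V_T(P^Tf)=\sum_{r=T}^{2T}\cE(P^rf).
\]
Each $r$ appears in at most two of these sums, so
\begin{equation}\label{eq:sumv}
\sum_Tv_T\le2\sum_{r\ge0}\cE(P^rf)\le2\Var_\pi f .
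\end{equation}
Since $D_{2T}f=D_T(P^Tf)$, integrating \eqref{eq:level} gives
\[
\|F_T\|_2^2\le\int_\rho^\infty2u\,\pi\big(T|D_{2T}f|>u\big)\,du
\le2C_0^2v_T\,\frac T{T-1}\Big(1+\frac{\rho^2}{C_0^2T}\Big)^{1-T}\le Cv_Te^{-c\lambda^2}.
\]
The last step uses $T\ge2$ and $\rho^2/(C_0^2T)\le1$.

For $t\in[2T,4T)$ we have $D_tf=P^{t-2T}D_{2T}f$, and hence $t|D_tf|\le4\rho+4P^{t-2T}F_T$. So $t|D_tf|>\lambda$ implies that $\sup_sP^sF_T>\rho$. By the first inequality in \eqref{eq:Stein},
\[
\pi\Big(\max_{2T\le t<4T}t|D_tf|>\lambda\Big)\le C\rho^{-2}\|F_T\|_2^2\le Cv_Te^{-c\lambda^2}.
\]
Summing over $T$ and using \eqref{eq:sumv} completes the proof.\qed

\section{Examples}

In this section we prove the lower bounds in Theorem~\ref{thm:graphs}. The path on three vertices shows that $\sigma(n,t)>0$ for all $n\ge3$ and $t\ge1$. We may therefore assume that $n\ge192$.

For $x\ne y$ and $t\ge1$ we have $\Pr_x[\tau_y=t+1]=\sum_zP(x,z)\Pr_z[\tau_y=t]$. It follows that
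\begin{equation}\label{eq:mono}
\sigma(n,t)\ \text{ is non-increasing in }t\ge1 .
\end{equation}
So it is enough to make the hitting time concentrate somewhere beyond $t$.

\medskip
\noindent\textbf{The construction.}
Let $b\ge2$ and $L,\ell\ge1$ be integers. Take the ball of radius $L$ around a vertex $x$ in the $(b+1)$-regular tree. We call its vertices \emph{nodes}; there are at most $3b^L$ of them. Modify the tree as follows.
\begin{itemize}
\item Replace every edge by a path of length $\ell$.
\item At every node other than a leaf, add $\ell-1$ new vertices which form a clique together with that node.
\item Add a vertex $y$ and join it to every leaf.
\end{itemize}
The result is a simple connected graph with at most $6\ell b^L$ vertices. Let $S$ be the time at which the walk from $x$ first reaches a leaf. Leaves now have degree $2$, so $\Pr_x[\tau_y=j+1]\ge\frac12\Pr_x[S=j]$. By \eqref{eq:mono},
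\begin{equation}\label{eq:reduce}
\sigma(n,t)\ge\frac12\max_{j\ge t}\Pr_x[S=j]\qquad\text{whenever }6\ell b^L\le n .
\end{equation}

Until time $S$, the successive distinct nodes visited form a simple random walk on the tree. Let $J$ be the number of steps this walk needs to reach a leaf. By the symmetry among the $b+1$ paths leaving a node, $S=\eta_1+\dots+\eta_J$, where the durations $\eta_i$ are i.i.d.\ and independent of $J$.

The variable $J$ is a sum of $L$ independent passage times between consecutive levels. Each is at least $1$. Each is also stochastically dominated by the passage time $\xi$ from $0$ to $1$ of the walk on $\mathbb Z$ which moves up with probability $b/(b+1)$. We have
\[
\E\xi=\frac{b+1}{b-1}\le3,\qquad
\E(\xi-1)^2=\frac{4b(b+1)}{(b-1)^3}+\frac4{(b-1)^2}\le\frac{56}b .
\]
Therefore
\begin{equation}\label{eq:J}
J\ge L,\qquad\E J\le3L,\qquad\Var J\le56L/b .
\end{equation}

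\medskip
\noindent\textbf{Short times: $t\le\log n$.}
Take $\ell=1$, $L=t$ and $b=\lfloor(n/6)^{1/t}\rfloor$. Since $n\ge\max\{e^t,192\}\ge6\cdot2^t$, we have $b\ge2$, and hence $b\ge n^{1/t}/12$. Here $S=J\ge t$. By \eqref{eq:J} and Chebyshev's inequality, $S$ lies with probability at least $3/4$ in a set of at most $1+4\sqrt{56t/b}$ integers. Now \eqref{eq:reduce} gives
\[
\sigma(n,t)\ge c\min\{1,\sqrt{b/t}\}\ge c\min\{1,n^{1/(2t)}/\sqrt t\}.
\]

\medskip
\noindent\textbf{Intermediate times.}
Let $t\ge\log n$, and suppose that $\Lambda:=\log(2n^3/t)$ exceeds a sufficiently large absolute constant $\Lambda_0$. Take
\[
b=2,\qquad L=\lfloor\Lambda/4\rfloor,\qquad\ell=\big\lceil(6t/L)^{1/3}\big\rceil .
\]
Since $L\le\log n\le t$, we have $6t\le L\ell^3\le48t$. Also $\ell\le2(6t)^{1/3}\le5ne^{-\Lambda/3}$. Hence $6\ell2^L\le30ne^{-\Lambda/3}2^{\Lambda/4}\le n$.

We need two moments of $\eta_1$. Consider the walk started at a non-leaf node $v$ and stopped at the three neighbouring nodes. Its expected number of visits to a vertex $u$ is $\deg(u)U(u)$, where $U$ is the voltage of the unit current flow from $v$ to those nodes. This voltage equals $\ell/3$ on the clique at $v$ and decreases linearly to $0$ along the three paths. Summing over $u$,
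\[
\E\eta_1=\ell^2+\tfrac13\ell^2(\ell-1)\in[\ell^3/3,\ \ell^3].
\]
From any other vertex of the clique or of the three paths, the expected time to reach $v$ or a neighbouring node is at most $\ell^2$. So the expected time until the walk is stopped is at most $2\ell^3$ from every starting point. Since $\eta_1^2\le2\sum_{0\le j<\eta_1}(\eta_1-j)$, the Markov property gives $\E\eta_1^2\le8\ell^6$.

Combining this with \eqref{eq:J},
\[
\E S\ge L\ell^3/3\ge2t,\qquad
\Var S=\E J\,\Var\,\eta_1+(\E\eta_1)^2\,\Var J\le52L\ell^6\le Ct^2/L .
\]
If $\Lambda_0$ is large enough, then $2\sqrt{\Var S}\le t$. By Chebyshev's inequality, $S$ lies with probability at least $3/4$ in a set of at most $Ct/\sqrt L$ integers, all of which are at least $t$. By \eqref{eq:reduce},
\[
\sigma(n,t)\ge c\sqrt L/t\ge c\sqrt{\log(2n^3/t)}/t .
\]

\medskip
\noindent\textbf{Times of order $n^3$.}
The remaining case is $t\le n^3$ with $\Lambda\le\Lambda_0$. Here $t\asymp n^3$, and we must show that $\sigma(n,t)\ge c/n^3$.

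Let $\ell:=\lfloor n/2\rfloor$, and attach to a clique on $\ell$ vertices a path of length $\ell$ ending at $y$. Let $\beta$ be the Perron eigenvalue of the walk killed at $y$, and let $\nu$ be its left eigenvector, normalized to be a distribution. Then $\Pr_\nu[\tau_y=t]=(1-\beta)\beta^{t-1}$. In particular $1/(1-\beta)=\E_\nu\tau_y\le n^3$.

For the opposite bound, use in the variational formula for $1-\beta$ the test function which equals $1$ on the clique and decreases linearly to $0$ along the path. This gives $1-\beta\le1/(\ell^2(\ell-1))\le C/n^3$. Therefore, for $t\le n^3$,
\[
\sigma(n,t)\ge\Pr_\nu[\tau_y=t]\ge n^{-3}\Big(1-\frac1{\ell^2(\ell-1)}\Big)^{n^3}\ge\frac c{n^3}.
\]
This completes the proof of Theorem~\ref{thm:graphs}.\qed

\end{document}
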